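# A Quantum Newton's Cradle at Finite Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the state of a Lieb-Liniger gas after a Bragg pulse of large momentum $q$, for any repulsion $c$ and any pulse strength. The momentum satellites evolve as separate Lieb-Liniger gases, coupled only by constant scattering phases. Without a trap, the error of this description is bounded uniformly in time and in $c$. In a harmonic trap it vanishes as $q\to\infty$ over any fixed number of oscillations. At strong coupling we obtain the rapidity distribution and the short-time density and momentum distribution as Fredholm determinants for every ratio $q/c$. The known Tonks-Girardeau solution is the endpoint $q/c=0$. Away from it the Fermi edges disappear, the rapid relaxation stops short of the generalized Gibbs ensemble, and a collision phase breaks the periodicity in the trap.

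---

The quantum Newton's cradle [1] has become a standard setting for studying relaxation in nearly integrable systems. A standing light wave splits a one-dimensional Bose gas into momentum satellites, which then collide repeatedly in a trap. The gas is well described by the Lieb-Liniger (LL) model [2], but exact eigenstates do not by themselves give the dynamics after such a strong perturbation.

Van den Berg *et al.* [3] solved this problem in the Tonks-Girardeau (TG) limit of infinite repulsion. They found a rapidity distribution made of shifted Fermi seas, a rapid relaxation that is insensitive to the trap, and slow periodic motion afterwards. The journal version of their work adds Hartree-Fock and bosonization approximations at finite coupling. The rapid stage has since been observed [4], and the hard-core theory has been extended to other pulses and to nonzero temperature [5,6]. The experiments are at finite coupling, however, and their momentum distribution relaxes about three times more slowly than this theory predicts [4,5]. Generalized hydrodynamics covers the slow stage, but needs the post-pulse rapidity distribution as an input [7]. Classical-field methods are restricted to weak coupling [8], and the $1/c$ expansion [9] to momenta well below $c$. To our knowledge, all exact solutions for a pulsed interacting gas have $c=\infty$.

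Here we remove that restriction. The TG limit requires both $c\gg k_F$ and $c\gg q$, where $k_F=\pi n$ and $n$ is the density. We assume only that $q\gg k_F$ and leave $c$ arbitrary. We then compute the rapidity distribution, the density and the momentum distribution function (MDF), first without a trap and then with one.

We set $\hbar=2m=1$ and $\gamma=c/n$, and take

$$H=\sum_{j=1}^N\Big(-\partial_j^2+\tfrac14\omega^2x_j^2\Big)+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0. \tag{1}$$

An instantaneous pulse multiplies the normalized initial state $\psi_0$ by $\prod_je^{-iA\cos qx_j}$, so that

$$\psi(0)=\sum_{\boldsymbol\beta\in\mathbb Z^N}a_{\boldsymbol\beta}\,e^{iq\boldsymbol\beta\cdot\boldsymbol x}\psi_0,\qquad a_{\boldsymbol\beta}=\prod_ja_{\beta_j}. \tag{2}$$

Here $a_\alpha=(-i)^\alpha J_\alpha(A)$, and satellite $\alpha$ has weight $p_\alpha=|a_\alpha|^2$. For $q\to\infty$, any pulse sequence lasting a time $O(q^{-2})$ also gives Eq. (2), with other coefficients [10]. An example is the cradle sequence [1,11], which ideally has $p_{\pm1}=\tfrac12$.

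Write the two-body scattering amplitude as $S(k)=(k-ic)/(k+ic)=e^{-2i\theta(k)}$, with $\theta(k)=\arctan(c/k)$ and $S(0)=-1$. Define the phase

$$\Theta_{\boldsymbol\beta}(\boldsymbol x)=\exp\Big[-i\!\!\sum_{i<j,\ \beta_i\ne\beta_j}\!\!\theta\big(q(\beta_j-\beta_i)\big)\,\mathrm{sgn}(x_j-x_i)\Big]. \tag{3}$$

Let $H_{\boldsymbol\beta}$ be the Hamiltonian (1) with the interaction kept only between particles with equal labels $\beta_i=\beta_j$. Our central result is that for $\omega=0$ the state factorizes as

$$\psi_{\rm f}(t)=\sum_{\boldsymbol\beta}a_{\boldsymbol\beta}\,\Theta_{\boldsymbol\beta}\,e^{-itH_{\boldsymbol\beta}}\,\Theta^*_{\boldsymbol\beta}\,e^{iq\boldsymbol\beta\cdot\boldsymbol x}\psi_0, \tag{4}$$

with the error bound [10]

$$\sup_t\|\psi(t)-\psi_{\rm f}(t)\|\le C\sqrt{\frac{\kappa}{\max(q,c)}}. \tag{5}$$

Here $\kappa=\|\partial_1\psi_0\|$ is the initial rms momentum, which is at most of order $k_F$ in the ground state. The constant $C$ depends only on $N$ and $\sum_\alpha|a_\alpha|$. Equation (4) is exact at $c=\infty$, and becomes exact at every $c$ as $q\to\infty$.

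Assigning a fixed phase to each fast collision is the eikonal idea used for final-state effects in neutron scattering [12]. Equation (5) shows that in the LL model it holds beyond linear response and for all times.

We begin with the rapidity distribution $\rho(\lambda)$ of a homogeneous gas, which fixes the generalized Gibbs ensemble (GGE). Palmai and Konik [13] showed through order $1/c$ that the spatial range of a charge $\sum_jf(\lambda_j)$ is set by the Fourier transform of $f$. We find that at every $c$ the charge $T_s=\sum_je^{is\lambda_j}$ has range $|s|$ [10]. For all $c$, $q$ and $A$, it follows that

$$\int d\lambda\,\rho(\lambda)\,e^{is\lambda}=\frac{\tau_s(2b)-\tau_s(b)}{b}\qquad\text{for any } b>|s|. \tag{6}$$

Here $\tau_s(b)$ is the expectation value of $T_s$ in a piece of length $b$ cut out of the pulsed gas, averaged over the position of the piece. Because only a finite piece enters, we can take the thermodynamic limit before making $q$ or $c$ large. The result is $\rho(\lambda)\simeq\sum_\alpha\rho_\alpha(\lambda-\alpha q)$, with line shapes $\rho_\alpha$ that we now describe for a gas initially in its ground state.

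For $q\to\infty$ at fixed $\gamma$, $\rho_\alpha$ is the rapidity distribution of the ground state after each atom is suddenly removed with probability $1-p_\alpha$. If $n^3e(\gamma)$ is the ground-state energy density [2], its variance is

$$\langle k^2\rangle_\alpha=n^2\big[e(\gamma)-(1-p_\alpha)\,\gamma\,e'(\gamma)\big]. \tag{7}$$

A copy of the ground-state distribution would have variance $n^2e(\gamma)$, so the satellites are not such copies.

For $\gamma\to\infty$, uniformly in $q$ and hence for any $q/c$, the whole line shape is explicit:

$$\rho_\alpha(k)=\frac{p_\alpha}{\pi}\,\mathrm{Re}\int_0^\infty ds\,e^{iks}g_{z_\alpha}(s),\qquad z_\alpha=\sum_\beta p_\beta\,S\big(q(\alpha-\beta)\big). \tag{8}$$

Here $g_z(s)=\langle\Psi^\dagger(s)\,z^{N_s}\Psi(0)\rangle_0$ is a ground-state correlator, and $N_s$ counts the particles in $(0,s)$. It is given by Lenard's formula [14],

$$g_z(s)=\mathrm{Det}\big[1-(1+z)K+R\big]-\mathrm{Det}\big[1-(1+z)K\big], \tag{9}$$

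with kernels $K=\sin[s(k-k')/2]/[\pi(k-k')]$ and $R=e^{-is(k+k')/2}/2\pi$ on $[-k_F,k_F]$. For $|z|=1$ this is the density matrix of impenetrable anyons, which also appears in spinor gases [15]. In our problem $z_\alpha$ is an average of scattering phases and lies inside the unit disk.

For $q/c\to0$ we have $z_\alpha\to-1$ and $g_{-1}=\sin(k_Fs)/\pi s$, which gives the Fermi seas of Ref. [3]. For any $q/c>0$, $g_{z_\alpha}$ decays exponentially, so the Fermi edges are smoothed. The line shape also acquires tails $p_\alpha(1+\mathrm{Re}\,z_\alpha)\pi n^4/3k^4$, of the kind known from atom losses [16]. For the ideal cradle, $z_1=-ic/(2q+ic)$ moves from $-1$ to $0$ as $q/c$ grows. The TG distribution therefore fails at $q\sim c$, however large $\gamma$ is.

We turn to the rapid stage, $q\to\infty$ at fixed $qt$, where each satellite in Eq. (4) moves rigidly. With $y=x-2\alpha qt$ and $y'=x'-2\alpha'qt$, the one-body density matrix at any coupling is [10]

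$$\langle\Psi^\dagger(x)\Psi(x')\rangle_t=\sum_{\alpha,\alpha'}a^*_\alpha a_{\alpha'}\,e^{iq(\alpha'x'-\alpha x)+iq^2t(\alpha^2-\alpha'^2)}\,G_{\alpha\alpha'}, \tag{10}$$

$$G_{\alpha\alpha'}=\Big\langle\Psi^\dagger(y)\prod_jf(\xi_j)\,\Psi(y')\Big\rangle_0,\qquad f(\xi)=\sum_\beta p_\beta\,E^*_{\alpha\beta}(y,\xi)\,E_{\alpha'\beta}(y',\xi). \tag{11}$$

The product runs over the positions of the other particles. The factor $E_{\alpha\beta}(y,\xi)$ equals $S(q|\alpha-\beta|)$ if $\xi$ lies between $y$ and $y+2(\alpha-\beta)qt$, and equals 1 otherwise. The dynamics is thus reduced to a static correlator of the initial state. For $\gamma\to\infty$ this is again a difference of two determinants, given in Eq. (S8). We evaluate it in the bulk of a large cloud.

At fixed $\gamma$ we have $f\to1$, and the density becomes

$$\langle\hat n(x,t)\rangle=\sum_\ell J_\ell\big(-2A\sin\ell q^2t\big)\cos(\ell qx)\,g_1(2\ell qt). \tag{12}$$

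This is a nonlinear form of the impulse approximation [17]. The TG result [3] has the same form, with $g_{-1}$ in place of the bosonic density matrix $g_1$. The density grating therefore decays as $t^{-1/2K_L}$ rather than $1/t$, where $K_L$ is the Luttinger parameter [18].

For $\gamma\to\infty$ with $0<q/c<\infty$, neither power law survives. Each term of the grating obeys

$$|G_{\alpha\alpha'}|\le n\,e^{1-\Gamma_{\alpha\alpha'}t},\qquad \Gamma_{\alpha\alpha'}>0\quad(\alpha\ne\alpha'). \tag{13}$$

For the ideal cradle, $\Gamma_{1,-1}=8qn\,\min(c^2,4q^2)/(c^2+4q^2)$.

The MDF near $\alpha q$ is the Fourier transform of $p_\alpha G_{\alpha\alpha}$ in $s=x-x'$. For $s>0$ and large $qt$, this correlator settles on a plateau,

$$G_{\alpha\alpha}\to g_{z_\alpha+2p_\alpha}(s)\prod_{\beta\neq\alpha}\Big\langle\big[1-p_\beta+p_\beta S^*\big(q(\alpha-\beta)\big)\big]^{N_s}\Big\rangle_0. \tag{14}$$

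The rapid broadening of the MDF is thus controlled by $q/c$. It takes its TG form for $q\ll c$. For $q\gg c$ it is absent, because $G_{\alpha\alpha}=g_1$ throughout the rapid stage.

References [3,5] anticipated that at finite $c$ the relaxation time would remain proportional to $1/q$. At fixed $c$ and large $q$, this holds for the density but fails for the MDF. The experiments deviate from the TG theory in the same direction: their fast oscillations damp on about the TG timescale, while their MDF relaxes more slowly [5].

The plateau is in general not the GGE. At strong coupling, the pair correlation within a satellite keeps its initial value $p_\alpha^2[n^2-g_{-1}(s)^2]$ throughout the rapid stage. In the GGE with distribution (8), Wick's theorem gives $p_\alpha^2[n^2-|g_{z_\alpha}(s)|^2]$. The two differ at order $s^3$ unless $z_\alpha=-1$ [10]. Further relaxation requires motion inside the satellites, which takes a time of order $k_F^{-2}$. For any $q/c>0$ there is therefore a third timescale between $(qk_F)^{-1}$ and the trap period.

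We now restore the trap. Let $r$ be the integer nearest to $\omega t/\pi$, and let $\mathcal S_{\boldsymbol\beta}=\prod_{i<j,\,\beta_i\neq\beta_j}S(q|\beta_i-\beta_j|)$. Then [10]

$$\psi(t)\simeq\sum_{\boldsymbol\beta}a_{\boldsymbol\beta}\,\mathcal S_{\boldsymbol\beta}^{\,r}\,\Theta_{(-1)^r\boldsymbol\beta}\;e^{-itH_{\boldsymbol\beta}}\,\Theta^*_{\boldsymbol\beta}\,e^{iq\boldsymbol\beta\cdot\boldsymbol x}\psi_0. \tag{15}$$

The norm of the error vanishes as $q\to\infty$, uniformly in $c$ and on bounded time intervals. For $t=O(1/q)$, Eq. (15) agrees with Eq. (4). This proves that the rapid stage is insensitive to the trap at every coupling.

For $\gamma\to\infty$ at fixed $q/c$, each satellite refocuses after every half period. With $\mathcal P$ denoting spatial reflection, and up to a global phase,

$$\psi(r\pi/\omega)\simeq\mathcal P^r\sum_{\boldsymbol\beta}a_{\boldsymbol\beta}\prod_{i<j}\big[-S(q|\beta_i-\beta_j|)\big]^r\,e^{iq\boldsymbol\beta\cdot\boldsymbol x}\psi_0. \tag{16}$$

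At $q/c=0$ this is the exact periodicity found in Ref. [3]. At other ratios the MDF still revives, but the coherence between satellites generally does not. For the ideal cradle, the contrast of the revived density grating is multiplied by

$$\cos^{N-1}\!\big[2r\arctan(2q/c)\big]. \tag{17}$$

The collisions thus act on the satellite populations as one-axis twisting [19].

These results have limitations. The constant in Eq. (5) grows rapidly with $N$, so the time-dependent formulas take $q\to\infty$ before $N\to\infty$. Only for the rapidity distribution after an instantaneous pulse have we also treated the opposite order. The small momentum occupation between the peaks, studied in Ref. [4], lies within our error term. At intermediate $\gamma$ we have not solved the slow evolution under $H_{\boldsymbol\beta}$, nor found the line shape in closed form.

*Conclusion.* A Bragg pulse of large momentum splits a Lieb-Liniger gas of any coupling into satellites that interact only through constant phases. This yields the rapid dynamics at arbitrary $c$ and, at strong coupling, the post-pulse rapidity distribution for every $q/c$, which is the initial condition that generalized hydrodynamics requires. The separation between rapid relaxation and trap motion holds at every coupling. Sharp Fermi edges, complete rapid relaxation and exact periodicity are features of the corner $q\ll c$.

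## References

[1] T. Kinoshita, T. Wenger, and D. S. Weiss, Nature **440**, 900 (2006).

[2] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[3] R. van den Berg, B. Wouters, S. Eliëns, J. De Nardis, R. M. Konik, and J.-S. Caux, Phys. Rev. Lett. **116**, 225302 (2016); arXiv:1507.06339.

[4] Y. Le, Y. Zhang, S. Gopalakrishnan, M. Rigol, and D. S. Weiss, Nature **618**, 494 (2023).

[5] Y. Zhang, Y. Le, D. S. Weiss, and M. Rigol, arXiv:2405.20376.

[6] J. Leiberton and M. Rigol, arXiv:2608.16980.

[7] J.-S. Caux, B. Doyon, J. Dubail, R. Konik, and T. Yoshimura, SciPost Phys. **6**, 070 (2019).

[8] K. F. Thomas, M. J. Davis, and K. V. Kheruntsyan, Phys. Rev. A **103**, 023315 (2021).

[9] E. Granet and F. H. L. Essler, arXiv:2102.09987.

[10] See the Supplemental Material below.

[11] S. Wu, Y.-J. Wang, Q. Diot, and M. Prentiss, Phys. Rev. A **71**, 043602 (2005).

[12] H. A. Gersch and L. J. Rodriguez, Phys. Rev. A **8**, 905 (1973).

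[13] T. Palmai and R. M. Konik, arXiv:1710.11289.

[14] A. Lenard, J. Math. Phys. **7**, 1268 (1966); R. Pezer and H. Buljan, Phys. Rev. Lett. **98**, 240403 (2007).

[15] R. Santachiara and P. Calabrese, arXiv:0802.1913; L. Yang and H. Pu, arXiv:1701.05264; S. Dhar *et al.*, arXiv:2412.21131.

[16] I. Bouchoule, B. Doyon, and J. Dubail, SciPost Phys. **9**, 044 (2020).

[17] P. C. Hohenberg and P. M. Platzman, Phys. Rev. **152**, 198 (1966).

[18] F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981).

[19] M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).

[20] M. Gaudin, *The Bethe Wavefunction* (Cambridge University Press, 2014); G. J. Heckman and E. M. Opdam, Ann. Math. **145**, 139 (1997).

[21] H. B. Thacker, Rev. Mod. Phys. **53**, 253 (1981).

## Supplemental Material

### Bethe transform and factorization of the wavefunction

Let $w_\sigma(k)=(k-ic\sigma)/\sqrt{k^2+c^2}$ for $\sigma=\pm1$. Divide $\mathbb R^N$ into its $N!$ ordering sectors $W$, on each of which $\sigma_{ij}=\mathrm{sgn}(x_j-x_i)$ is constant. With $\mathcal F$ the unitary Fourier transform, define

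$$\mathcal B=\sum_Wm_W\,\mathcal F\,1_W,\qquad m_W(\boldsymbol\lambda)=\prod_{i<j}w^*_{\sigma_{ij}}(\lambda_j-\lambda_i). \tag{S1}$$

For symmetric $\psi$, $\mathcal B\psi$ is the overlap with the normalized Bethe states. The completeness theorem [20] states that for $c>0$, $\mathcal B$ maps symmetric functions unitarily onto antisymmetric ones, and turns $H$ at $\omega=0$ into multiplication by $\sum_j\lambda_j^2$. A bounded symmetric function $F$ of the rapidities therefore acts as $\mathcal B^\dagger F\mathcal B$. This expression also makes sense on nonsymmetric functions, so we may apply it to Eq. (2) term by term.

Fix $\boldsymbol\beta$. Define $m_W^{\boldsymbol\beta}$ and $\mathcal B_{\boldsymbol\beta}$ by replacing $\lambda_j-\lambda_i$ with $q(\beta_j-\beta_i)$ in each factor with $\beta_i\neq\beta_j$. Since $w_\sigma(k)=\mathrm{sgn}(k)e^{-i\sigma\theta(k)}$, the operator $\mathcal B_{\boldsymbol\beta}$ is, up to a sign, multiplication by $\Theta^*_{\boldsymbol\beta}$ followed by the Bethe transform of each satellite. On functions symmetric within each satellite,

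$$\mathcal B_{\boldsymbol\beta}^\dagger F\mathcal B_{\boldsymbol\beta}=\Theta_{\boldsymbol\beta}\,F_{\boldsymbol\beta}\,\Theta^*_{\boldsymbol\beta}, \tag{S2}$$

where $F_{\boldsymbol\beta}$ is $F$ evaluated on the rapidities of $H_{\boldsymbol\beta}$.

Put $\Lambda=\max(q,c)$. For any nonzero integer $\Delta$,

$$|w_\sigma(q\Delta+k)-w_\sigma(q\Delta)|\le4|k|/\Lambda .$$

To see this, use $|w'_\sigma(k)|=c/(k^2+c^2)$. This never exceeds $1/c$, which settles the case $\Lambda=c$. If $\Lambda=q$ and $|k|\le q/2$, the derivative is at most $c/(c^2+q^2/4)\le1/q$ on the relevant interval. If $|k|>q/2$, the trivial bound 2 suffices.

With $\boldsymbol k=\boldsymbol\lambda-q\boldsymbol\beta$, it follows that $|m_W-m_W^{\boldsymbol\beta}|\le\epsilon(\boldsymbol k)\equiv\min(2,\,4N\sum_j|k_j|/\Lambda)$. We also have

$$\mathcal B^\dagger F\mathcal B-\mathcal B_{\boldsymbol\beta}^\dagger F\mathcal B_{\boldsymbol\beta}=\sum_{W,W'}1_{W'}\mathcal F^{-1}F\,\big(m^*_{W'}m_W-m^{\boldsymbol\beta*}_{W'}m^{\boldsymbol\beta}_W\big)\mathcal F1_W .$$

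Hence, for every $\phi\in L^2$,

$$\big\|(\mathcal B^\dagger F\mathcal B-\mathcal B_{\boldsymbol\beta}^\dagger F\mathcal B_{\boldsymbol\beta})\,e^{iq\boldsymbol\beta\cdot\boldsymbol x}\phi\big\|\le2N!\,\|F\|_\infty\sum_W\|\epsilon\,\mathcal F1_W\phi\|. \tag{S3}$$

By dominated convergence, the right side vanishes as $\Lambda\to\infty$.

To get the rate, take $\chi=1_W\psi_0$ and shift $x_j$ by $h$. The shift changes $\psi_0$ by at most $h\kappa$ in norm. For fixed other coordinates it changes $1_W$ on two intervals of length at most $h$, on which $|\psi_0|^2\le\int dx_j\,|\psi_0\partial_j\psi_0|$. Thus $\chi$ changes by at most $h\kappa+\sqrt{2h\kappa}$. Squaring and averaging over $0<h<1/\Lambda$ gives, for $\kappa\le\Lambda$,

$$\int d^Nk\,\Big[1-\frac{\sin(k_j/\Lambda)}{k_j/\Lambda}\Big]|\mathcal F\chi|^2\le\frac{3\kappa}{\Lambda}.$$

The bracket is at least $\min(1,k_j^2/\Lambda^2)/7$, so $\|\epsilon\mathcal F\chi\|\le C_N\sqrt{\kappa/\Lambda}$. For $\kappa>\Lambda$ this last bound is trivial. Choosing $F=e^{-it\sum_j\lambda_j^2}$ and summing (S3) with weights $|a_{\boldsymbol\beta}|$ proves Eq. (5).

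### Uniformity in the coupling

Call $\phi_{\boldsymbol\beta}(t)=e^{-itH_{\boldsymbol\beta}}\Theta^*_{\boldsymbol\beta}\psi_0$ an envelope. By a test function we mean a smooth, compactly supported function that vanishes near all planes $x_i=x_j$. Test functions are dense in $L^2$, and $H$ and $H_{\boldsymbol\beta}$ act on them independently of $c$.

At fixed $N$, the ground states of a trap or box have energy below the TG value. They therefore form a precompact set as $c$ varies, and so do the initial envelopes. To any accuracy, we may then truncate the sum over $\boldsymbol\beta$ and replace the initial envelopes by members of a finite set of test functions, chosen so that the total state stays symmetric. This has three consequences, all uniform in $c$.

(a) Envelopes are continuous in time, because $\|(e^{-itH_{\boldsymbol\beta}}-1)\phi\|\le |t|\,\|H_{\boldsymbol\beta}\phi\|$ for a test function.

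(b) In the trap, an evolved test function has bounded $\|\nabla\phi\|$ and $\||\boldsymbol x|\phi\|$, by energy conservation. The envelopes at all times therefore form a precompact set.

(c) For functions drawn from a precompact set, tracing out a particle that has different labels in bra and ket gives zero as $q\to\infty$. For product functions this is the Riemann-Lebesgue lemma. It extends in trace norm by density.

### Finite range of the conserved charges

We use a standard result of the quantum inverse scattering method [21]. The operator

$$\mathcal A(\mu)=\sum_{l\ge0}c^l\!\!\int\limits_{x_1<y_1<\dots<x_l<y_l}\!\!\!d^lx\,d^ly\;e^{-\mu\sum_i(y_i-x_i)}\prod_i\Psi^\dagger(x_i)\prod_i\Psi(y_i) \tag{S4}$$

has eigenvalue $\prod_j[1+c/(\mu-i\lambda_j)]$ on a Bethe state, for $\mathrm{Re}\,\mu>0$. Frullani's integral then gives

$$\ln\mathcal A(\mu)=\int_0^\infty ds\,e^{-\mu s}\,\frac{1-e^{-cs}}{s}\,T_s. \tag{S5}$$

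At fixed $N$ we have $\|\mathcal A-1\|\le(1+c/\mathrm{Re}\,\mu)^N-1$. The expansion of the logarithm in powers of $\mathcal A-1$ thus converges absolutely for large $\mathrm{Re}\,\mu$. Each of its terms is a family of leftward hops $y_i\to x_i$, weighted by $e^{-\mu d}$, where $d$ is their total length.

Suppose a family splits into two groups that occupy disjoint closed sets. The ordering constraint in (S4) does not couple the groups, and their operators commute. The corresponding part of $\mathcal A$ is then a product of commuting factors, whose logarithm has no mixed terms. This is the linked-cluster theorem: only families whose hops cover a connected interval contribute to $\ln\mathcal A$.

Let $\mathcal A[I]$ contain only the hops inside an interval $I$. All hops go in the same direction, so a sequence that starts and ends with all particles in $I$ never leaves $I$. Hence (S5) also holds for $\mathcal A[I]$, with $T_s$ replaced by its compression $T_s[I]$ to the Fock space of $I$. On $l$ particles, $\|T_s[I]\|\le l$.

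Now tile the line with cells $I_i$ of length $b$, and consider

$$\ln\mathcal A-\sum_i\big(\ln\mathcal A[I_i\cup I_{i+1}]-\ln\mathcal A[I_i]\big).$$

A connected family with $d<b$ lies in one cell or in two adjacent cells. In either case the sum counts it exactly once. The displayed difference is therefore $O(e^{-b\,\mathrm{Re}\,\mu})$, and its inverse Laplace transform vanishes for $s<b$. Using $T_{-s}=T_s^\dagger$, we obtain

$$T_s=\sum_i\big(T_s[I_i\cup I_{i+1}]-T_s[I_i]\big),\qquad|s|<b. \tag{S6}$$

Averaging over translations of the tiling and dividing by the length of the gas gives Eq. (6).

### Rapidity distribution of the satellites

First fix $N$. Apply (S2) and (S3) with $F=T_s$, and boost each satellite to its rest frame. Let $T_s^{(\alpha)}$ be the charge of satellite $\alpha$. By (S1) it is strongly continuous in $s$ and $c$, up to $c=\infty$, so property (c) applies. For $q\to\infty$,

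$$\langle T_s\rangle=\sum_\alpha e^{is\alpha q}\sum_{\boldsymbol\beta}|a_{\boldsymbol\beta}|^2\,\big\langle\Theta^*_{\boldsymbol\beta}\psi_0\big|T_s^{(\alpha)}\big|\Theta^*_{\boldsymbol\beta}\psi_0\big\rangle+o(1). \tag{S7}$$

The labels are now independent random variables with probabilities $p_\beta$.

At fixed $c$ we have $\Theta_{\boldsymbol\beta}\to1$, so satellite $\alpha$ is $\psi_0$ with each atom kept with probability $p_\alpha$. This multiplies the kinetic energy by $p_\alpha$ and the interaction energy by $p_\alpha^2$. By the Hellmann-Feynman theorem, their initial densities are $n^3(e-\gamma e')$ and $n^3\gamma e'$. Dividing the total by $p_\alpha n$ gives Eq. (7).

For $c\to\infty$, $T_s^{(\alpha)}$ translates one particle of label $\alpha$ by $s$, with a factor $-1=S(0)$ for each particle of the same label that it passes. For $s>0$, the phases $\Theta_{\boldsymbol\beta}$ supply $S^*(q(\alpha-\beta))$ for each passed particle of label $\beta\neq\alpha$. Averaging over labels gives $z_\alpha^*$ per passed particle. The coefficient of $e^{is\alpha q}$ in (S7) is therefore

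$$p_\alpha\int dx\,\big\langle\Psi^\dagger(x)\,(z_\alpha^*)^{N_{(x,x+s)}}\,\Psi(x+s)\big\rangle_0 .$$

If $q$ stays bounded as $c\to\infty$, then $T_s$ tends to the one-body translation operator of the fermions. Averaging over the position of the grating gives the same expression with $z_\alpha=-1$. Every sequence of values of $q$ has a subsequence that is bounded or diverges, so the limit is uniform in $q$.

For the infinite gas, we apply these results to the reduced density matrices in Eq. (6). This is allowed because the instantaneous pulse acts locally. We use standard properties of the ground state in a fixed window $I$: its kinetic energy and $\langle N_I^2\rangle$ stay bounded, and it tends to the TG state as $c\to\infty$. Sectors with more than $l$ particles contribute at most $\langle N_I^2\rangle/l$. In the remaining sectors, the kinetic energy bound gives precompactness. The limits above therefore hold for $\tau_s$.

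At strong coupling this gives

$$\tau_s(b)=(b-s)\sum_\alpha e^{is\alpha q}\,p_\alpha\, g^*_{z_\alpha}(s)+o(1),$$

and Eq. (6) yields Eq. (8). At fixed $c$, removing atoms commutes with restricting to $I$, so Eq. (6) yields the distribution of the depleted gas. In both cases convergence means that of the Fourier transforms, uniformly for bounded $s$.

### One-body density matrix at short times

For $t=O(1/q)$, Galilean invariance and property (a) turn Eq. (4) into

$$\psi(\boldsymbol x,t)\simeq\sum_{\boldsymbol\beta}a_{\boldsymbol\beta}\,e^{iq\boldsymbol\beta\cdot\boldsymbol x-iq^2\boldsymbol\beta^2t}\,\Theta_{\boldsymbol\beta}(\boldsymbol x)\Theta^*_{\boldsymbol\beta}(\boldsymbol y)\,\psi_0(\boldsymbol y),\qquad\boldsymbol y=\boldsymbol x-2qt\boldsymbol\beta .$$

The two phases combine into one factor $S(q|\beta_i-\beta_j|)$ for each pair that has crossed. Now trace out $N-1$ particles. By (c), their labels agree in bra and ket, so their mutual phases cancel. Summing over the label of each one gives the factor $f$. This proves Eqs. (10) and (11) in trace norm. The crossing factors have unit modulus, so the position distribution within a satellite is only translated.

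Let $\psi_0$ be a TG state with orbitals $\varphi_a$, and put $h(\xi)=f(\xi)\,\mathrm{sgn}(\xi-y)\,\mathrm{sgn}(\xi-y')$. Expanding both Slater determinants along the untraced particle gives [14]

$$G=\det(M+R)-\det M,\qquad M_{ab}=\int d\xi\,h\,\varphi_a^*\varphi_b,\qquad R_{ab}=\varphi^*_a(y)\varphi_b(y'). \tag{S8}$$

In the bulk, these become operators on $[-k_F,k_F]$ with kernels

$$(M-1)(k,k')=\int\frac{d\xi}{2\pi}\,(h-1)\,e^{i(k'-k)\xi},\qquad R(k,k')=\frac{e^{i(k'y'-ky)}}{2\pi}.$$

Taking $y=-y'=s/2$, with $h=-z$ between these points and $h=1$ elsewhere, gives Eq. (9). The first terms of its Fredholm series are

$$g_z(s)=g_{-1}(s)+(1+z)\,\pi^2n^4s^3/18+O(s^5).$$

The $s^3$ term produces the $k^{-4}$ tail. It also gives $|g_z|^2-g_{-1}^2\simeq(1+\mathrm{Re}\,z)\pi^2n^5s^3/9$, which is the mismatch with the GGE noted in the main text.

To bound $G$, apply the Cauchy-Schwarz inequality to Eq. (11). This bounds $|G|$ by the geometric mean of two expressions of the form (S8), each with coinciding points and $h=|f|$. For these, $0\le M\le1$ and $G=\mathrm{Tr}(R\,\mathrm{adj}M)$. The eigenvalues of $\mathrm{adj}M$ are products of all but one eigenvalue of $M$, so they are at most $e^{1-\mathrm{Tr}(1-M)}$. In the bulk,

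$$|G|\le n\exp\Big[1-n\int d\xi\,\big(1-|f(\xi)|\big)\Big]. \tag{S9}$$

In particular, $g_z$ decays exponentially for $|z|<1$.

For the density, set $x=x'$ and $\xi=x-2\nu qt$. Then $f$ depends only on $\nu$, and (S9) becomes Eq. (13) with

$$\Gamma_{\alpha\alpha'}=2qn\int d\nu\,\big(1-|f(\nu)|\big).$$

For $\nu>\max(\alpha,\alpha')$, each label $\beta<\nu$ contributes the phase 1 to $f$. Each label $\beta>\nu$ contributes $S^*(q(\beta-\alpha))\,S(q(\beta-\alpha'))$, which differs from 1 if $\alpha\ne\alpha'$. For $A\neq0$ both groups have nonzero weight, so $|f|<1$ and $\Gamma_{\alpha\alpha'}>0$. For the ideal cradle, $f=\mathrm{Re}\,S(2q)$ on $|\nu|<1$ and $f=1$ elsewhere, which gives the quoted rate.

Equation (12) follows from $f=1$ and the addition formula

$$\sum_\alpha a_\alpha^*a_{\alpha+\ell}\,e^{-i(2\alpha+\ell)\vartheta}=J_\ell(-2A\sin\vartheta).$$

For the MDF, take $\alpha=\alpha'$ and $2qt>s$. Then $f=z_\alpha+2p_\alpha$ on $(y',y)$. On the translate of this interval by $2(\alpha-\beta)qt$, we have $f=1-p_\beta+p_\beta S^*(q(\alpha-\beta))$. Elsewhere $f=1$. As the intervals separate, clustering of the ground state gives Eq. (14).

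### Time evolution in the trap

Put $X=(2q/\omega)\sin\omega t$ and $P=q\cos\omega t$. The interaction in $H_{\boldsymbol\beta}$ is unchanged when a whole satellite is displaced. We therefore have the exact identity

$$e^{-itH_{\boldsymbol\beta}}\Theta^*_{\boldsymbol\beta}\,e^{iq\boldsymbol\beta\cdot\boldsymbol x}\psi_0=e^{iP\boldsymbol\beta\cdot(\boldsymbol x-X\boldsymbol\beta/2)}\,\phi_{\boldsymbol\beta}(\boldsymbol x-X\boldsymbol\beta,t). \tag{S10}$$

Fix a large length $D$. Split time into collision windows $|t-r\pi/\omega|\le D/q$ and the flights between them. We show that the true evolution preserves the form (15) on each piece.

*Collisions.* In a window, the envelope is frozen by (a). With $\delta t=t-r\pi/\omega$, we have $P=(-1)^rq$, $X=(-1)^r2q\,\delta t$ and $PX=2q^2\delta t$, each up to $O(1/q)$. Thus (S10) is a Galilean boost with labels $(-1)^r\boldsymbol\beta$. By (b), (S2) and (S3), Eq. (15) then follows the *untrapped* evolution up to $o(1)$.

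It remains to show that the trap potential $V$ has no effect during the window. Approximate the incoming envelopes by test functions, and let $\psi_\omega$ and $\psi_{\rm u}$ be the trapped and untrapped evolutions. Both have energy $O(q^2)$, uniformly in $c$. Since $\partial_t\||\boldsymbol x|\psi\|\le2\|\nabla\psi\|=O(q)$, both keep $\|V^{1/2}\psi\|=O(1)$. Moreover,

$$|\partial_t\langle\psi_\omega|\psi_{\rm u}\rangle|\le\|V^{1/2}\psi_\omega\|\,\|V^{1/2}\psi_{\rm u}\|.$$

Their overlap therefore changes by $O(1/q)$ over the window.

*Flights.* Here $|X|\ge D$ for large $q$. Multiply the envelope by $J=\prod_j\eta(y_j/|X|)$, where $\boldsymbol y=\boldsymbol x-X\boldsymbol\beta$. The function $\eta$ is smooth, equals 1 on $[-\frac18,\frac18]$, and vanishes outside $[-\frac14,\frac14]$. By (b), this changes the state by $O(1/D)$.

The cutoff $J$ is smooth and symmetric, so it preserves the contact conditions within each satellite. Different satellites do not meet on its support, so $H=H_{\boldsymbol\beta}$ there. The cut-off state thus solves the full Schrödinger equation up to the remainder $(i\partial_tJ+\nabla^2J+2\nabla J\cdot\nabla)\phi_{\boldsymbol\beta}$. By (b), its norm is $O(|\dot X|/X^2+1/|X|)$. Integrating over the flight gives an error $O(1/D+q^{-1}\ln q)$.

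During the flight after window $r$, the satellites are in outgoing order on the support of $J$. There $\Theta_{(-1)^r\boldsymbol\beta}$ equals the constant $\prod_{i<j,\,\beta_i\ne\beta_j} e^{-i\theta(q|\beta_i-\beta_j|)}$, whose square is $\mathcal S_{\boldsymbol\beta}$. Since $\Theta_{-\boldsymbol\beta}=\Theta^*_{\boldsymbol\beta}$, we have on this support

$$\mathcal S_{\boldsymbol\beta}^r\,\Theta_{(-1)^r\boldsymbol\beta}=\mathcal S_{\boldsymbol\beta}^{r+1}\,\Theta_{(-1)^{r+1}\boldsymbol\beta}.$$

The state therefore enters the next window in the form (15).

By unitarity, the errors of the finitely many pieces add. Letting $q\to\infty$ and then $D\to\infty$ proves Eq. (15).

For $c\to\infty$, monotone convergence of the quadratic forms implies that the envelope evolution tends strongly to its hard-core limit. A hard-core satellite with $N_\alpha$ atoms has levels $\omega(N_\alpha^2/2+l)$ of parity $(-1)^l$. Hence

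$$e^{-i\pi H_{\boldsymbol\beta}/\omega}\to(-i)^{\sum_\alpha N_\alpha^2}\,\mathcal P=(-i)^{N^2}(-1)^{\sum_{\alpha<\alpha'}N_\alpha N_{\alpha'}}\,\mathcal P .$$

Together with $\Theta_{\boldsymbol\beta}(-\boldsymbol x)=\Theta_{-\boldsymbol\beta}(\boldsymbol x)$, this gives Eq. (16). By (c), the $(\alpha,\alpha')$ block of the one-body density matrix is its initial value, reflected $r$ times and multiplied by

$$\Big\{\sum_\beta p_\beta\big[S(q|\alpha'-\beta|)/S(q|\alpha-\beta|)\big]^r\Big\}^{N-1}.$$

This equals 1 for $\alpha=\alpha'$, so the MDF revives. For $p_{\pm1}=\frac12$ and $\alpha=-\alpha'=1$, it gives Eq. (17).

### Pulses of finite duration

Consider a potential $q^2v(q^2t)\cos qx$, with $v$ bounded and of compact support. Let $u(qx,q^2t)$ solve the untrapped one-particle problem with initial value 1. The function $u$ does not depend on $q$, and it is smooth and periodic in its first argument.

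For a test function $\phi$, the product $\phi\prod_ju(qx_j,q^2t)$ solves the many-body equation up to a remainder of norm $O(q)$, independently of $c$. The pulse lasts a time $O(q^{-2})$, so the accumulated error is $O(1/q)$. By density of the test functions, the post-pulse state approaches Eq. (2) as $q\to\infty$. The $a_\alpha$ are now the Fourier coefficients of $u$ at the end of the pulse, and they are absolutely summable. The derivations above for $q\to\infty$ at fixed $N$ therefore apply with these coefficients.
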